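\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Comod}{Comod}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1}. }{$\square$\par\bigskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\title{\textbf{\textsc{corepresentations of universal cosovereign hopf algebras: the general case}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the universal cosovereign Hopf algebra $H(F)$ for an arbitrary invertible matrix $F$ over an arbitrary field. We compute the characters and dimensions of its simple comodules, and we decompose the tensor product of any two of them into indecomposable summands. This removes the genericity and characteristic assumptions from the theorems of Banica and Bichon. We also find the blocks of $H(F)$, and all the Hopf algebras having the same monoidal category of comodules.
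\end{abstract}

\section{Introduction}

The corepresentations of a cosemisimple universal cosovereign Hopf algebra obey a simple combinatorial fusion rule. The purpose of this paper is to find what replaces this rule in general.

Let $k$ be a field and let $F\in GL(n,k)$, $n\geq 2$. The Hopf algebra $H(F)$, introduced by Bichon \cite{Bi1}, is generated by the entries of two multiplicative $n\times n$ matrices $u$ and $v$, subject to
$$u\,{}^tv={}^tv\,u=I_n\ ,\qquad vF\,{}^tu=F\ ,\qquad {}^tu\,F^{-1}v=F^{-1}.$$
The comodules attached to $u$ and $v$ are denoted by $U$ and $V$. We call $F$ normalizable if $\tr(F)$ and $\tr(F^{-1})$ are both zero or both non-zero.

For a positive complex matrix $F$, Banica \cite{Ba} indexed the simple comodules by the free monoid $\N*\N$ and found their fusion rules. Bichon \cite{Bi2} extended this to generic matrices over algebraically closed fields of characteristic zero, by reducing every normalizable $F$ to a Hopf subalgebra $H(q)$ of $k[z,z^{-1}]*\mathcal O(SL_q(2))$. Two later papers, both over algebraically closed fields, go beyond the cosemisimple case. Chirvasitu \cite{Ch} proved that for any $F$ the simple comodules are still indexed by $\N*\N$, and that the Grothendieck ring is free on two generators; his formula for the classes of the simple comodules, however, holds only when $H(F)$ is cosemisimple. Bichon and Riche \cite{BR} gave explicit models for the simple $H(q)$-comodules, for any $q$ and in any characteristic. Non-normalizable matrices cannot be reached in this way, since they admit no reduction to $H(q)$.

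\medskip

Our main result uses the following notation.

\noindent
$\bullet$ The elements of $\N*\N$ are words in two letters $\alpha,\beta$. The empty word is $e$, the length of $x$ is $|x|$, and $x\mapsto\bar x$ is the antimultiplicative map exchanging $\alpha$ and $\beta$. A word is alternating if it contains neither $\alpha^2$ nor $\beta^2$. For an alternating word $w$, we let $\Lambda(w)$ be the set of prefixes $z$ of $w$ with $|z|\equiv|w|$ mod $2$.

\noindent
$\bullet$ Let $p$ be the characteristic of $k$, with the convention $p=\infty$ in characteristic zero. Put $\delta_\alpha=\tr(F^{-1})$ and $\delta_\beta=\tr(F)$, and let $Q\in\bar k^*$ satisfy $Q+Q^{-1}+2=\delta_\alpha\delta_\beta$. We define $\ell_\alpha,\ell_\beta\in\{2,3,\ldots,\infty\}$ as follows. If $F$ is normalizable, $\ell_\alpha=\ell_\beta$ is the order of $Q$ when $Q\neq1$, and is $p$ when $Q=1$. If $\delta_c=0\neq\delta_{\bar c}$ for a letter $c$, then $\ell_c=2$ and $\ell_{\bar c}=2p$.

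\noindent
$\bullet$ Given a letter $c$, consider the radices $r_0=\ell_c$, $r_1=r_2=\cdots=p$ and the place values $P_0=1$, $P_{i+1}=r_iP_i$. Only the indices with $P_i<\infty$ are used. Any $m\in\N$ is uniquely $\sum_im_iP_i$ with $0\leq m_i<r_i$, and the $m_i$ are its $c$-digits. We put
$$s_j(t)=\frac{t^{j+1}-t^{-j-1}}{t-t^{-1}}\ ,\qquad \chi^c_m=\prod_is_{m_i}(t^{P_i}).$$
We write $a*b=\{|a-b|,|a-b|+2,\ldots,a+b\}$, so that $s_as_b=\sum_{j\in a*b}s_j$.

\noindent
$\bullet$ An alternating pair $(w,w')$ consists of non-empty words such that $ww'$ is alternating. Its colour $c$ is the first letter of $w$, unless $|w|$ is odd and $|w'|$ is even, in which case it is the first letter of $w'$. Let $m_i$, $m'_i$ be the $c$-digits of $|w|$, $|w'|$. We let $Z(w,w')$ be the set of $z\in\Lambda(ww')$ such that the $c$-digits $j_i$ of $|z|$ satisfy $j_i\in m_i*m_i'$ for all $i$. For such a word $z$ we put
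$$\omega_z=\prod_i\,(s_{j_i}+\epsilon_i\,s_{2r_i-2-j_i})(t^{P_i}),$$
where $\epsilon_i=1$ if $r_i\leq 2r_i-2-j_i\leq m_i+m_i'$, and $\epsilon_i=0$ otherwise (in particular if $r_i=\infty$).

\medskip

All equivalences of categories are $k$-linear.

\begin{theo}\label{main}
Let $k$ be any field and let $F\in GL(n,k)$, $n\geq2$.

\noindent
a) The comodule category of a Hopf algebra $A$ is monoidally equivalent to that of $H(F)$ if and only if $A\cong H(E)$ for some $E\in GL(n',k)$, $n'\geq2$, with $\tr(E)=\tr(F)$ and $\tr(E^{-1})=\tr(F^{-1})$.

\noindent
b) $H(F)$ is cosemisimple if and only if $\ell_\alpha=\ell_\beta=\infty$. In every other case its blocks are indexed by $\Z$.

\noindent
c) The simple comodules form a family $(U_x)_{x\in\N*\N}$ of pairwise non-isomorphic comodules, with $U_e=k$, $U_\alpha=U$, $U_\beta=V$ and $U_x^*\cong U_{\bar x}$. If the last letter of $x$ is the first letter of $y$, then $U_x\otimes U_y\cong U_{xy}$. There is a unique ring morphism $\ch$ from the Grothendieck ring to $\Z[t,t^{-1}]$ sending $U$ and $V$ to $t+t^{-1}$, and for an alternating word $w$ with first letter $c$ we have
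$$\ch U_w=\chi^c_{|w|}.$$
In particular $\dim U_w=\chi^c_{|w|}(\tau)$, where $\tau\in\mathbb R$ satisfies $\tau+\tau^{-1}=n$.

\noindent
d) Assume that the last letter of $x$ differs from the first letter of $y$. Write $x=x'w$ and $y=w'y'$ with $w,w'$ alternating and as long as possible. Then
$$U_x\otimes U_y\cong\bigoplus_{z\in Z(w,w')}U_{x'}\otimes J_z\otimes U_{y'}\ ,$$
where $J_z$ is a comodule with socle $U_z$ and character $\omega_z$, whose composition factors have their labels in $\Lambda(ww')$. Each summand with $J_z\not\cong k$ is indecomposable.
\end{theo}

A summand with $J_z\cong k$ is $U_{x'}\otimes U_{y'}$, to which the theorem applies again. So we obtain the full decomposition of $U_x\otimes U_y$ into indecomposables. The character $\omega_z$ determines the composition factors of $J_z$, so all composition multiplicities are obtained as well. When $\ell_\alpha=\ell_\beta=\infty$ we have $J_z=U_z$, and the iteration gives Banica's rule.

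Some parts of the statement were known. The ``if'' part of a), and the cosemisimplicity criterion in characteristic zero, are in \cite{Bi2}. The labelling of the simple comodules is in \cite{Ch}. For normalizable $F$, part c) should be regarded as a consequence of \cite{BR} and of the tensor product theorem for $SL_q(2)$. To our knowledge the character formula is new for non-normalizable matrices, and part d), the blocks and the converse in a) are new whenever $H(F)$ is not cosemisimple. The summands $J_z$ are modelled on those found by Doty and Henke \cite{DH} for $SL(2)$ in positive characteristic (see \cite{Da} for quantum $GL(2)$).

\medskip

The proof makes no use of $SL_q(2)$. We first describe $H(F)$ as a Ringel dual of an oriented Temperley--Lieb category. This step follows a known pattern: see \cite{RV} for Manin's Hopf algebras, and \cite{BS,FG,FGH} for Ringel duals of diagram categories. Weight spaces are then replaced by exact functors built from path models, a two-coloured version of those in \cite{GHJ}. This brings in the two-coloured quantum binomial coefficients, which by Hazi's theorem \cite{Ha} also govern the existence of the Jones--Wenzl projectors of \cite{El}. Finally, Frobenius kernels are replaced by an argument on carries.

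\medskip

Section 2 contains the reduction to diagram algebras. The characters and the blocks are computed in Section 3, and the fusion rules in Section 4. Section 5 deals with monoidal equivalences. In Section 6 we classify the Hopf algebras $H(F)$ up to isomorphism and spell out the non-normalizable case in characteristic zero.

\section{Reduction to diagram algebras}

In this section we construct the simple comodules. Unless otherwise stated, modules and comodules are finite-dimensional.

\medskip

We begin with the facts we need on quasi-hereditary algebras (\cite{Ri}, and the appendix of \cite{Do}). Let $B$ be a split quasi-hereditary algebra, with simple, standard and costandard modules $D_z$, $C_z$ and $C^z$. Thus $D_z$ is the head of $C_z$, the socle of $C^z$ and the image of any non-zero map $C_z\to C^z$, and the other composition factors of $C_z$ and $C^z$ have smaller labels. A module is tilting if it has both a standard and a costandard filtration.

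\smallskip
\noindent
(Q1) If $M$ has a standard filtration and $N$ a costandard one, then $\Ext^1(M,N)=0$ and $\dim\Hom(M,N)=\sum_z(M:C_z)(N:C^z)$. Projective modules have standard filtrations, injective modules have costandard ones, and $\dim B=\sum_z\dim C_z\dim C^z$. If $\Ext^1(D_y,D_z)\neq0$, then $y\neq z$, and either $D_z$ occurs in $C_y$ or $D_y$ occurs in $C^z$.

\smallskip
\noindent
(Q2) The indecomposable tilting modules form a family $(R_z)$. There are maps $C_z\hookrightarrow R_z\twoheadrightarrow C^z$ whose cokernel and kernel have respectively a standard and a costandard filtration, with labels $<z$. Direct summands of tilting modules are tilting, and a tilting module is determined by its composition multiplicities.

\smallskip
\noindent
(Q3) Let $T$ be a tilting module having every $R_z$ as a summand. Then $S=\End_B(T)$ is split quasi-hereditary for the opposite order, with standard modules $\Hom_B(C_z,T)$ and costandard modules $\Hom_B(T,C^z)^*$. Moreover $T$ is a tilting $S$-module and $B\to\End_S(T)$ is bijective.

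\medskip

For a word $x$, let $T_x$ be the corresponding tensor product of copies of $T_\alpha=U$ and $T_\beta=V$. Let $(\xi_i)$ and $(\eta_i)$ be the canonical bases of $U$ and $V$. The relations of $H(F)$ say exactly that the following maps $\cup_c:k\to T_{c\bar c}$ and $\cap_c:T_{c\bar c}\to k$ are colinear:
\begin{align*}
\cup_\alpha(1)&=\sum_i\xi_i\otimes\eta_i\ , & \cap_\alpha(\xi_i\otimes\eta_j)&=(F^{-1})_{ij}\ ,\\
\cup_\beta(1)&=\sum_{i,j}F_{ij}\,\eta_i\otimes\xi_j\ , & \cap_\beta(\eta_i\otimes\xi_j)&=\delta_{ij}\ .
\end{align*}
They satisfy
\begin{equation}\label{zig}
(\cap_c\otimes1)(1\otimes\cup_{\bar c})=1\ ,\quad(1\otimes\cap_c)(\cup_{\bar c}\otimes1)=1\ ,\quad\cap_c\cup_c=\delta_c\ .
\end{equation}
Let $\mathcal T$ be the oriented Temperley--Lieb category with loop values $\delta_\alpha,\delta_\beta$. Its objects are the words. Its morphisms are generated by the cups $xy\to xc\bar cy$ and the caps $xc\bar cy\to xy$, subject to (\ref{zig}) and to the commutation of generators acting at disjoint places. As usual, the planar diagrams without loops form a basis of $\mathcal T(x,y)$. Each of them is uniquely a diagram $x\to z$ made of caps followed by a diagram $z\to y$ made of cups. Let $N(z,y)$ be the number of diagrams $z\to y$ made of cups, with $N(z,z)=1$.

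A finite set $\Lambda$ of words is saturated if it is stable under deleting a factor $c\bar c$. For instance $\Lambda(w)$ is saturated. For such a set put $B_\Lambda=\bigoplus_{x,y\in\Lambda}\mathcal T(x,y)$. A $B_\Lambda$-module is a family of vector spaces $(M(x))_{x\in\Lambda}$ with an action of the cups and caps satisfying the above relations.

Let $I_h\subset B_\Lambda$ be the span of the diagrams with at most $h$ through strands, and let $1_h=\sum_{|z|=h}{\rm id}_z$. In $\bar B=B_\Lambda/I_{h-1}$, the algebra $1_h\bar B1_h$ is a product of copies of $k$, and the factorization of diagrams gives $\bar B1_h\otimes_{1_h\bar B1_h}1_h\bar B\cong I_h/I_{h-1}$. So $(I_h)$ is a heredity chain, and $B_\Lambda$ is split quasi-hereditary, longer words being smaller. The standard module $C_z$ is the quotient of $\mathcal T(z,-)$ by the diagrams containing a cap, and $C^z$ is defined dually. Hence $\dim C_z(x)=\dim C^z(x)=N(z,x)$, and
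$$\Hom(C_z,M)=\Delta_z(M)\ ,\qquad\Hom(M,C^z)^*=\nabla_z(M),$$
where $\Delta_z(M)\subset M(z)$ is the intersection of the kernels of the caps, and $\nabla_z(M)$ is the quotient of $M(z)$ by the images of the cups.

The family $T=(T_x)$ is a $B_\Lambda$-module. We put $\Delta_x=\Delta_x(T)$ and $\nabla_x=\nabla_x(T)$, and we define $U_x$ to be the image of the natural map $\Delta_x\to\nabla_x$. These are $H(F)$-comodules, independent of $\Lambda$, and their formation commutes with field extensions. Let $H_\Lambda\subset H(F)$ be the span of the coefficients of the $T_x$, $x\in\Lambda$.

\begin{prop}\label{hw}
For any saturated set $\Lambda$, we have $H_\Lambda^*=\End_{B_\Lambda}(T)$. This algebra is split quasi-hereditary, shorter words being smaller, with simple, standard and costandard modules $U_x$, $\Delta_x$ and $\nabla_x$ ($x\in\Lambda$). The $T_x$ are tilting, and $\mathcal T(x,y)\cong\Hom^{H(F)}(T_x,T_y)$.
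\end{prop}

The proof rests on two lemmas.

\begin{lemm}\label{crit}
Let $M$ be a $B_\Lambda$-module and let $(d_z)$ be integers such that, for all $x,z\in\Lambda$,
$$\dim M(x)=\sum_yN(y,x)d_y\ ,\qquad\dim\Delta_z(M)\leq d_z\ ,\qquad\dim\nabla_z(M)\leq d_z\ .$$
Then the inequalities are equalities, and $M$ is tilting with $(M:C_z)=(M:C^z)=d_z$. If the natural map $\Delta_z(M)\to\nabla_z(M)$ is non-zero, then $R_z$ is a summand of $M$.
\end{lemm}

\begin{pf}
Let $M^h$ be the submodule generated by the $M(z)$ with $|z|\leq h$. The module $M^h/M^{h-1}$ vanishes on words of length $<h$, and is generated by its values $\nabla_z(M)$ on the words $z$ of length $h$. So it is a quotient of $\bigoplus_{|z|=h}C_z\otimes\nabla_z(M)$. Comparing total dimensions, we see that all these surjections are bijective and that $\dim\nabla_z(M)=d_z$. The same argument for the right module $M^*$ gives the costandard filtration.

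Under the last assumption there are maps $C_z\to M\to C^z$ whose composite is non-zero at $z$. By (Q1) and (Q2) the first extends to $R_z$ and the second lifts to $R_z$. The resulting composite $R_z\to M\to R_z$ is non-zero on the line $R_z(z)$. It is not nilpotent, hence it is an automorphism.
\end{pf}

The space $T_x$ has a basis of monomials in the $\xi_i$ and $\eta_i$. Following the reductions used in \cite{Bi2}, we call a monomial reduced if it has no factor $\xi_n\eta_n$ or $\eta_1\xi_1$. Let $d_x$ be the number of reduced monomials in $T_x$.

\begin{lemm}\label{full}
The $B_\Lambda$-module $T$ satisfies the assumptions of Lemma \ref{crit} with these integers, and $U_x\neq0$ for all $x$.
\end{lemm}

\begin{pf}
We may assume that $k$ is algebraically closed and, after a change of basis, that $F$ is lower triangular.

Since $n\geq2$, two factors of the form $\xi_n\eta_n$ or $\eta_1\xi_1$ never overlap. Deleting such factors from a monomial of $T_x$ for as long as possible therefore yields a well-defined cup diagram $y\to x$ and a reduced monomial of $T_y$. This is a bijection, so $\dim T_x=\sum_yN(y,x)d_y$.

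Order the monomials of $T_x$ lexicographically, with $\xi_1<\cdots<\xi_n$ and $\eta_n<\cdots<\eta_1$. The leading monomials of $\cup_\alpha(1)$ and $\cup_\beta(1)$ are $\xi_n\eta_n$ and $\eta_1\xi_1$, so the reduced monomials span $\nabla_x$. For the reverse orders on the dual bases, the leading monomials of $\cap_\alpha$ and $\cap_\beta$ are $\xi_1^*\eta_1^*$ and $\eta_n^*\xi_n^*$. This gives $\dim\Delta_x^*\leq d_x$ in the same way.

Now let $h=|x|$. Choose non-zero linear forms $\psi_1,\ldots,\psi_h$ such that $\psi_1\otimes\cdots\otimes\psi_h$ vanishes on the images of the cups. This can be done step by step, each form being subject to at most one linear condition. Consider the sequences of lines $(k\zeta_1,\ldots,k\zeta_h)$ such that $\zeta_1\otimes\cdots\otimes\zeta_h\in\Delta_x$. The caps being non-degenerate, these sequences form a tower of projective bundles. This variety is irreducible and projects onto each factor $\mathbb P^{n-1}$. So the non-empty open conditions $\psi_i(\zeta_i)\neq0$ have a common solution, and $U_x\neq0$.
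\end{pf}

\begin{pf}[Proof of Proposition \ref{hw}]
By the two lemmas, (Q3) applies to $S_\Lambda=\End_{B_\Lambda}(T)$, and $\dim S_\Lambda=\sum_{x\in\Lambda}d_x^2$. It remains to identify $S_\Lambda^*$ with $H_\Lambda$.

The coalgebra $S_\Lambda^*$ is the quotient of $\bigoplus_{x\in\Lambda}T_x^*\otimes T_x$ by the elements $\psi\otimes f(\zeta)-\psi f\otimes\zeta$, where $f$ is a cup or a cap. When $x$ runs over all words, the direct sum is the free algebra on the $u_{ij},v_{ij}$, and these elements span the ideal of relations of $H(F)$. Thus $H(F)=\varinjlim S_\Lambda^*$, and we have to show that the restriction maps $S_{\Lambda'}\to S_\Lambda$ are onto. We may assume that $\Lambda'=\Lambda\sqcup\{z\}$. An element of the kernel is an endomorphism of $T_z$ which vanishes on the images of the cups and takes its values in $\Delta_z$. So the kernel has dimension at most $d_z^2=\dim S_{\Lambda'}-\dim S_\Lambda$, as required.
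\end{pf}

Any finite family of $H(F)$-comodules is defined over some $H_\Lambda$. Hence the $U_x$ are exactly the simple comodules, they are absolutely simple, and the statements of (Q1) on $\Hom$ and $\Ext^1$ hold for $H(F)$-comodules. The next result shows that Banica's rule always holds at the level of filtrations.

\begin{prop}\label{filt}
If the last letter of $x$ is the first letter of $y$, then $\Delta_{xy}=\Delta_x\otimes\Delta_y$, $\nabla_{xy}=\nabla_x\otimes\nabla_y$ and $U_{xy}=U_x\otimes U_y$. If $x=x'c$ and $y=\bar cy'$ for a letter $c$, there are exact sequences
$$0\to\Delta_{xy}\to\Delta_x\otimes\Delta_y\to\Delta_{x'}\otimes\Delta_{y'}\to0\ ,$$
$$0\to\nabla_{x'}\otimes\nabla_{y'}\to\nabla_x\otimes\nabla_y\to\nabla_{xy}\to0\ .$$
\end{prop}

\begin{pf}
In the first case there is no cup or cap at the junction, and the assertion is clear. In the second case the cap and the cup at the junction give the two sequences. Only the surjectivity in the first one and the injectivity in the second one are in question. Both follow from $d_xd_y=d_{xy}+d_{x'}d_{y'}$, where the last term counts the pairs of reduced monomials whose product is not reduced.
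\end{pf}

Let $K$ be the Grothendieck ring of $H(F)$. The filtrations of $T$ in Lemma \ref{crit} are stable under $S_\Lambda$, so
$$[T_x]=\sum_zN(z,x)[\nabla_z]=\sum_zN(z,x)[\Delta_z].$$
Hence $[\Delta_x]=[\nabla_x]$, and $[T_x]-[U_x]$ is a sum of classes $[U_z]$, with $z\neq x$ obtained from $x$ by deleting factors $c\bar c$. We recover Chirvasitu's theorem that $K$ is the free ring on $[U]$ and $[V]$, and this defines $\ch$. Both duals of $T_x$ are isomorphic to $T_{\bar x}$, so by induction on the length both duals of $U_x$ are isomorphic to $U_{\bar x}$. Also $\ch$ is invariant under duality.

For an alternating word $w$, let $K_w$ be the span of the $[U_z]$, $z\in\Lambda(w)$. It is also spanned by the $[T_z]$, $z\in\Lambda(w)$, so that \emph{$\ch$ is injective on $K_w$}. Proposition \ref{filt} gives $\ch\Delta_w=\ch\nabla_w=s_{|w|}$ by induction.

\section{Characters and cosemisimplicity}

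In this section we prove parts b) and c) of Theorem \ref{main}. What remains of part c) is the following statement; the dimension formula follows because $\dim$ and $\ch|_{t=\tau}$ agree on $U$ and $V$.

\begin{prop}\label{char}
Let $w$ be an alternating word of length $m$ with first letter $c$. Then $\ch U_w=\chi^c_m$.
\end{prop}

We use the two-coloured quantum numbers \cite{El,Ha}. Regard $\delta_\alpha,\delta_\beta$ for a moment as indeterminates, and embed $\Z[\delta_\alpha,\delta_\beta]$ in $\mathbb Q(q,\lambda)$ by $\delta_c=\lambda(q+q^{-1})$, $\delta_{\bar c}=\lambda^{-1}(q+q^{-1})$. Put $[j]_c=s_{j-1}(q)$ for $j$ odd and $[j]_c=\lambda s_{j-1}(q)$ for $j$ even. Then $[j]_c=\prod_{1<d\mid j}\Theta_d$, where $\Theta_2=\delta_c$ and, for $d\geq3$, $\Theta_d=q^{-\varphi(d)}\Phi_d(q^2)$ is an integer polynomial in $\delta_\alpha\delta_\beta$. Here $\Phi_d$ is the cyclotomic polynomial. For $0\leq j\leq m$ we get
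\begin{equation}\label{binom}
\qb mj_c:=\frac{[m]_c!}{[j]_c!\,[m-j]_c!}=\prod_{d\geq2}\Theta_d^{\lfloor m/d\rfloor-\lfloor j/d\rfloor-\lfloor(m-j)/d\rfloor}\in\Z[\delta_\alpha,\delta_\beta].
\end{equation}
These polynomials can be evaluated in $k$.

\begin{lemm}\label{lucas}
$\chi^c_m$ is the sum of the $t^{m-2j}$ over those $j$ for which $\qb mj_c\neq0$ in $k$.
\end{lemm}

\begin{pf}
We have $\Phi_d(Q)=0$ exactly when $d$ is the order of $Q$ times a power of $p$. For $d\geq3$ this is equivalent to $\Theta_d=0$. The same holds for $d=2$, except when $\delta_c\neq0=\delta_{\bar c}$, in which case $Q=-1$ and $\Theta_2\neq0$. In all cases the integers $d\geq2$ with $\Theta_d=0$ are $P_1,P_2,\ldots$ By (\ref{binom}), $\qb mj_c$ is non-zero if and only if the addition of $j$ and $m-j$ in $c$-digits has no carry, that is, $j_i\leq m_i$ for all $i$. Now expand the product defining $\chi^c_m$.
\end{pf}

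To prove the proposition we may assume that $k$ is infinite. Choose scalars $(g_i)_{i\in\Z}$ with
$$g_{i-1}+g_{i+1}=\delta_cg_i\quad(i\text{ even})\ ,\qquad g_{i-1}+g_{i+1}=\delta_{\bar c}\,g_i\quad(i\text{ odd}).$$
Each $g_i$ is a non-zero linear form in $(g_0,g_1)$, so we can arrange that $g_i\neq0$ for $|i|\leq m$.

Let $\Lambda=\Lambda(w)$, and let $h=m-2j$ with $0\leq j\leq m$. For $z\in\Lambda$, let $M_h(z)$ have as a basis the paths in $\Z$ from $0$ to $h$ with $|z|$ steps $\pm1$. The steps correspond to the letters of $z$. A cup and a cap act, at the relevant place, by
\begin{align*}
(\ldots,i,\ldots)&\longmapsto\sum_{i'=i\pm1}g_{i'}\,(\ldots,i,i',i,\ldots),\\
(\ldots,i,i',i'',\ldots)&\longmapsto\delta_{ii''}\,g_i^{-1}\,(\ldots,i,\ldots).
\end{align*}
The first two relations of (\ref{zig}) and the commutation relations are immediate. The third relation is the recurrence for $(g_i)$, because a factor inserted at a vertex $i$ begins with $c$ exactly when $i$ is even. So $M_h$ is a $B_\Lambda$-module.

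\begin{lemm}\label{path}
The module $M_h$ is tilting. The spaces $\Delta_w(M_h)$ and $\nabla_w(M_h)$ are one-dimensional, and the natural map between them is non-zero if and only if $\qb mj_c\neq0$.
\end{lemm}

\begin{pf}
If $|z|<|h|$ then $M_h(z)=0$. Let $|z|\geq|h|$. Any two paths in $M_h(z)$ are related by moves $(i,i+1,i)\leftrightarrow(i,i-1,i)$. Let ${\rm sgn}(\gamma)$ be $-1$ to the number of pairs formed by a down step of $\gamma$ and a later up step; it changes under each move. Let $g(\gamma)$ be the product of the $g_i$ over the $|z|+1$ vertices of $\gamma$. Then $\Delta_z(M_h)$ is the line spanned by $\sum_\gamma{\rm sgn}(\gamma)\gamma$, and $\nabla_z(M_h)^*$ is the line spanned by the form $\gamma\mapsto{\rm sgn}(\gamma)g(\gamma)^{-1}$.

For $x,z\in\Lambda$ with $|x|=l$ and $|z|=l-2i$ we have the usual count $N(z,x)=\binom li-\binom l{i-1}$. The sum of these numbers over $|z|\geq|h|$ is $\binom l{(l-|h|)/2}=\dim M_h(x)$. By Lemma \ref{crit}, $M_h$ is tilting.

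Let $\sigma(a,b)=\sum g(\gamma)^{-1}$, the sum being over the paths from $0$ with $a$ up steps and $b$ down steps. The natural map at $w$ is given by the scalar $\sigma(m-j,j)$. So it is enough to show that, for $a+b\leq m$,
$$\sigma(a,b)=\qb{a+b}b_c\,(g_{-b}\,g_{-b+1}\cdots g_a)^{-1}.$$
This is clear if $ab=0$. Otherwise $g_{a-b}\,\sigma(a,b)=\sigma(a-1,b)+\sigma(a,b-1)$, and by induction we need
$$\qb{a+b}b_c\,g_{a-b}=\qb{a+b-1}b_c\,g_a+\qb{a+b-1}{b-1}_c\,g_{-b}\ .$$
This identity is linear in $(g_0,g_1)$ with coefficients in $\Z[\delta_\alpha,\delta_\beta]$. It may therefore be checked over $\mathbb Q(q,\lambda)$, where it reads
$$[a+b]_c\,g_{a-b}=[a]_c\,g_a+[b]_c\,g_{-b}\ .$$
There the recurrence has the two independent solutions $g_i=q^{\pm i}$ ($i$ even), $g_i=\lambda q^{\pm i}$ ($i$ odd). For these, each of the three terms contains exactly one factor $\lambda$, and we are left with the obvious identity
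$$(q^{a+b}-q^{-a-b})q^{a-b}=(q^a-q^{-a})q^a+(q^b-q^{-b})q^{-b}$$
and its image under $q\mapsto q^{-1}$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{char}]
By Lemmas \ref{crit}, \ref{full} and \ref{path}, $M_h$ is a summand of a direct sum of copies of $T$. Hence the functor
$$G_h=\Hom_{B_\Lambda}(T,M_h)\otimes_{S_\Lambda}-$$
is exact on $H_\Lambda$-comodules, and evaluation gives isomorphisms $G_h(T_z)\cong M_h(z)$ commuting with cups and caps. (Both facts are clear with $T$ in place of $M_h$, and they pass to sums and summands.) By exactness $G_h(U_w)$ is the image of $\Delta_w(M_h)\to\nabla_w(M_h)$.

The additive map $X\mapsto\sum_h\dim G_h(X)\,t^h$ sends $T_z$ to $(t+t^{-1})^{|z|}$, so it coincides with $\ch$ on $K_w$. We conclude by Lemmas \ref{path} and \ref{lucas}.
\end{pf}

We record some identities for later use. The exponent of $\Theta_2$ in (\ref{binom}) is zero when $m$ is odd, so
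\begin{equation}\label{odd}
\chi^\alpha_m=\chi^\beta_m\qquad(m\text{ odd}).
\end{equation}
For integers $i\geq0$ and $0\leq j<r$, a direct computation gives, with $s_{-1}=0$,
\begin{equation}\label{cheb}
s_{ir+j}(t)=s_j(t)s_i(t^r)+s_{r-2-j}(t)s_{i-1}(t^r).
\end{equation}
In particular, for a place value $P=P_i$ with radix $r=r_i$,
\begin{equation}\label{small}
s_j(t^P)=\begin{cases}\chi^c_{jP}&\text{if }0\leq j<r,\\ \chi^c_{jP}+\chi^c_{(2r-2-j)P}&\text{if }r\leq j\leq2r-2.\end{cases}
\end{equation}

The blocks are the classes of simple comodules for the equivalence relation generated by $\Ext^1\neq0$. The degree of a word is its number of letters $\alpha$ minus its number of letters $\beta$. The following result is part b) of Theorem \ref{main}.

\begin{prop}
If $\ell_\alpha=\ell_\beta=\infty$, then $H(F)$ is cosemisimple. Otherwise $U_x$ and $U_y$ are in the same block if and only if $x$ and $y$ have the same degree, and in particular $H(F)$ is not cosemisimple.
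\end{prop}

\begin{pf}
In the first case Propositions \ref{char} and \ref{filt} give $\Delta_x\cong U_x\cong\nabla_x$ for all $x$. By (Q1) all extensions between simple comodules split.

Now assume $\ell_c<\infty$. The labels of the composition factors of $\Delta_x$ and $\nabla_x$ have the degree of $x$, so by (Q1) the degree is constant on blocks. Let $w=(c\bar c)^{\ell_c-1}$. By (\ref{small}), $k$ is a composition factor of $\Delta_w$. So for any words $x,y$, the comodule $\Delta_{xc}\otimes\Delta_{\bar cy}$ is a subquotient of $\Delta_{xc}\otimes\Delta_w\otimes\Delta_{\bar cy}=\Delta_{xcw\bar cy}$. The latter is indecomposable, so all the composition factors of $\Delta_{xc}\otimes\Delta_{\bar cy}$ lie in one block. By Proposition \ref{filt} they include $U_{xc\bar cy}$ and $U_{xy}$. In the same way $\Delta_{x\bar cc}\otimes\Delta_{\bar ccy}$ links $U_{x\bar ccy}$ with $U_{xy}$. Thus deleting $\alpha\beta$ or $\beta\alpha$ never changes the block, and the result follows.
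\end{pf}

\section{Fusion rules}

We now prove part d) of Theorem \ref{main}, beginning with alternating words. Let $(w,w')$ be an alternating pair of colour $c$, with lengths $m,m'$. Digits are $c$-digits, and we write $\chi_j=\chi^c_j$. Each of $w$, $w'$, $ww'$ has odd length or begins with $c$. By Proposition \ref{char} and (\ref{odd}), we have $\ch U_z=\chi_{|z|}$ for $z=e$ and for every alternating word $z$ having the same first letter and parity as one of these three words.

\begin{prop}\label{alt}
We have $U_w\otimes U_{w'}\cong\bigoplus_{z\in Z(w,w')}J_z$, where $J_z$ has socle $U_z$ and character $\omega_z$.
\end{prop}

We need three lemmas, and the following remark. If $a,b,j<r$, then
\begin{equation}\label{refl}
2r-2-j\in a*b\ \Longrightarrow\ j\in a*b.
\end{equation}
Indeed the parities agree, and $|a-b|\leq2r-2-a-b\leq j\leq2r-2-j\leq a+b$.

\begin{lemm}\label{soc}
The socle of $U_w\otimes U_{w'}$ is multiplicity free, and the labels of its constituents belong to $Z(w,w')$.
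\end{lemm}

\begin{pf}
The space $\Hom(U_z,U_w\otimes U_{w'})$ embeds in $\Hom(\Delta_z,\nabla_w\otimes\nabla_{w'})$. By (Q1) and Proposition \ref{filt}, it has dimension at most one, and vanishes unless $z\in\Lambda(ww')$.

Let us expand $\chi_m\chi_{m'}$. For $\kappa\in\{0,1\}$, the product $s_{m_i}s_{m_i'}s_\kappa$ is a sum of polynomials $s_l$ with $l\leq2r_i-1$. By (\ref{cheb}) there are integers $\nu_i(l;\kappa,\kappa')\geq0$ such that
$$s_{m_i}s_{m_i'}s_\kappa=\sum_{0\leq l<r_i}\ \sum_{\kappa'=0,1}\nu_i(l;\kappa,\kappa')\,s_l(t)\,s_{\kappa'}(t^{r_i}),$$
where only $\kappa'=0$ is used if $r_i=\infty$. Proceeding digit by digit, we find that the coefficient of $\chi_j$ in $\chi_m\chi_{m'}$ is
\begin{equation}\label{mult}
\sum_{(\kappa_i)}\ \prod_i\nu_i(j_i;\kappa_i,\kappa_{i+1}).
\end{equation}
The sum is over the finitely supported sequences of carries $\kappa_i\in\{0,1\}$ with $\kappa_0=0$. By (\ref{cheb}) and (\ref{refl}), a sequence giving a non-zero term has the following properties:

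(i) if $\kappa_{i+1}=1$, then $j_i+r_i\leq m_i+m_i'+\kappa_i$;

(ii) if $\kappa_i=\kappa_{i+1}=0$, then $j_i\in m_i*m_i'$.

Now assume that $U_z$ embeds in $U_w\otimes U_{w'}$, and let $j=|z|$. By duality there are non-zero maps $U_z\otimes U_{\overline{w'}}\to U_w$ and $U_{\bar w}\otimes U_z\to U_{w'}$. The words $z\overline{w'}$ and $\bar wz$ are alternating, with the same first letter and parity as $w$ and $w'$ respectively. Hence each of $\chi_j,\chi_m,\chi_{m'}$ occurs in the product of the other two. Choose three corresponding sequences of carries $\kappa,\kappa',\kappa''$.

We claim that $\kappa_i+\kappa_i'+\kappa_i''\leq1$ for all $i$. This holds for $i=0$. Suppose that it holds for $i$ and that, say, $\kappa_{i+1}=\kappa'_{i+1}=1$. By (i),
$$j_i+r_i\leq m_i+m_i'+\kappa_i\ ,\qquad m_i+r_i\leq j_i+m_i'+\kappa_i'\ .$$
Adding these gives $2r_i\leq2m_i'+1$, which is impossible. This proves the claim.

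For each $i$, one of the three sequences therefore vanishes at both $i$ and $i+1$. The condition $j_i\in m_i*m_i'$ is symmetric in the three digits, so it holds by (ii). Thus $z\in Z(w,w')$.
\end{pf}

\begin{lemm}\label{one}
Proposition \ref{alt} holds if $m=aP_i$ and $m'=bP_i$ with $a,b<r_i$.
\end{lemm}

\begin{pf}
Put $P=P_i$ and $r=r_i$. For $0\leq j\leq a+b$ with $j\equiv a+b$ mod $2$, let $L_j$ be the simple comodule whose label is the prefix of $ww'$ of length $jP$. The character of $U_w\otimes U_{w'}$ is $\sum_{j\in a*b}s_j(t^P)$, so by (\ref{small}) its composition factors are among the $L_j$.

Suppose that $L_j$ and $L_{j'}$, with $j'\leq j$, have a non-split extension in some order. By (Q1), $j'<j$ and $\chi_{j'P}$ occurs in $s_{jP}$. By (\ref{cheb}),
$$s_{jP}(t)=s_j(t^P)+s_{P-2}(t)s_{j-1}(t^P).$$
The polynomial $s_{P-2}$ is a combination of the $\chi_l$ with $l<P$. As a Laurent polynomial in $t^P$, $\chi_{hP}$ is symmetric and monic of degree $h$, and its exponents have the parity of $h$. So $s_{j-1}(t^P)$ is a combination of the $\chi_{hP}$ with $h\equiv j-1$ mod $2$. Since $\chi_l\chi_{hP}=\chi_{l+hP}$ and $j'\equiv j$ mod $2$, the second term does not involve $\chi_{j'P}$. Hence $\chi_{j'P}$ occurs in $s_j(t^P)$, and $j+j'=2r-2$ by (\ref{small}).

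It follows that $U_w\otimes U_{w'}$ splits according to the classes $\{j,2r-2-j\}$, which are to be read as singletons if $r=\infty$. By (\ref{small}) and (\ref{refl}), the non-zero summands are indexed by the $j\in a*b$ with $j<r$, and they have the announced characters. By Lemma \ref{soc}, the socle of the summand indexed by $j$ is $L_j$.
\end{pf}

No braiding is available, so some care is needed to bring together the digits of the same rank.

\begin{lemm}\label{sort}
$U_w\otimes U_{w'}$ is isomorphic to a tensor product, in some order, of comodules $X_i=U_{v_i}\otimes U_{v_i'}$, where $v_iv_i'$ is alternating, $\ch U_{v_i}=s_{m_i}(t^{P_i})$ and $\ch U_{v_i'}=s_{m_i'}(t^{P_i})$. If $v_i$ and $v_i'$ are non-empty, then $P_i$ is a place value with radix $r_i$ for the colour of $(v_i,v_i')$.
\end{lemm}

\begin{pf}
Put $\ell=\max(\ell_\alpha,\ell_\beta)$. Let $y$ be an alternating word, and expand its length with the radices $\ell,p,p,\ldots$ as $|y|=a_0+a_1\ell+a_2\ell p+\cdots$. Cut $y$ into consecutive factors having these terms as lengths, in any order. We claim that $U_y$ is the tensor product of the corresponding simple comodules. This product is a subquotient of $T_y$, so its class lies in $K_y$ and it is enough to compare characters. If $\ell_\alpha=\ell_\beta$, they agree by Proposition \ref{char}. Otherwise $\ell=2p$. The factors of lengths $a_1\ell,a_2\ell p,\ldots$ then have even length, and their characters do not depend on their first letters. The factor of length $a_0$, if non-empty, has the same first letter as $y$. So the characters agree again.

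Apply the claim to $w$ and $w'$. Then use it repeatedly to exchange the lengths of two adjacent factors of different ranks. We obtain
$$U_w\otimes U_{w'}\cong(U_{y_0}\otimes U_{y_0'})\otimes(U_{y_1}\otimes U_{y_1'})\otimes\cdots,$$
where $y_0y_0'y_1y_1'\cdots=ww'$, and where $|y_i|$, $|y_i'|$ are the terms of the above expansions of $m$, $m'$. If $\ell_\alpha=\ell_\beta$ we are done. Otherwise the factors with $i\geq1$ are of the required form. Moreover $y_0\in\Lambda(w)$ and $y_0'\in\Lambda(w')$, so $(y_0,y_0')$ has colour $c$ if both words are non-empty. This settles the case $\ell_c=2p$.

There remains the case $\ell_c=2$, $\ell=2p$, in which the first factor involves two $c$-digits. Say $c=\alpha$, and put $N_a=U_{(\alpha\beta)^a}$. For $a<p$, comparing characters with the help of (\ref{odd}) gives
$$U_{(\alpha\beta)^a\alpha}\cong N_a\otimes U\ ,\qquad U_{\beta(\alpha\beta)^a}\cong V\otimes N_a\ .$$
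So with $a=m_1$ and $b=m_1'$, the comodule $U_{y_0}\otimes U_{y_0'}$ is one of
$$N_a\otimes N_b\ ,\quad(N_a\otimes N_b)\otimes U\ ,\quad V\otimes(N_a\otimes N_b)\ ,\quad N_a\otimes U\otimes V\otimes N_b\ .$$
The first three are of the required form. For the last one, note that the simple comodules $N_a\otimes U$ and $V\otimes N_a$ have character $s_1(t)s_a(t^2)=s_{2a+1}$. For their labels $y$, the composite $\Delta_y\to T_y\to\nabla_y$ is thus bijective, and $U_y$ is a summand of $T_y$. Hence $N_a\otimes U\otimes V$ and $U\otimes V\otimes N_a$ are summands of $T_{(\alpha\beta)^{a+1}}$ with the same character. By (Q2) they are isomorphic, and the last comodule is $(U\otimes V)\otimes(N_a\otimes N_b)$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{alt}]
By Lemma \ref{one}, each $X_i$ is a direct sum indexed by the $j_i\in m_i*m_i'$ with $j_i<r_i$. (If $v_i$ or $v_i'$ is empty, there is one summand and it is simple.) The summand indexed by $j_i$ has character $(s_{j_i}+\epsilon_is_{2r_i-2-j_i})(t^{P_i})$, and contains a subcomodule of character $s_{j_i}(t^{P_i})$.

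Expanding the tensor product of Lemma \ref{sort}, we get $U_w\otimes U_{w'}\cong\bigoplus_{z\in Z(w,w')}J_z$ with $\ch J_z=\omega_z$. Each $J_z$ contains a subcomodule of character $\chi_{|z|}$. Its class lies in $K_{ww'}$, so it is $U_z$. By Lemma \ref{soc} these subcomodules exhaust the socle of $U_w\otimes U_{w'}$, so the socle of $J_z$ is $U_z$.
\end{pf}

Now let $x=x'w$ and $y=w'y'$ be as in Theorem \ref{main} d). We have $U_x=U_{x'}\otimes U_w$ and $U_y=U_{w'}\otimes U_{y'}$ by Proposition \ref{filt}, so the announced decomposition follows from Proposition \ref{alt}. The next result completes the proof of part d).

\begin{prop}
If $J=J_z$ is not the trivial comodule, then $U_{x'}\otimes J\otimes U_{y'}$ is indecomposable.
\end{prop}

\begin{pf}
Choose maps $L\twoheadrightarrow J\hookrightarrow I$ of $H_{\Lambda(ww')}$-comodules with $L$ projective and $I$ injective. Put $\Delta'=\Delta_{x'}\otimes\Delta_{y'}$ and $\nabla'=\nabla_{x'}\otimes\nabla_{y'}$. Let $\theta:\Delta'\to\nabla'$ be the natural map, with image $U'=U_{x'}\otimes U_{y'}$. We first determine the space
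$$W=\Hom(\Delta_{x'}\otimes L\otimes\Delta_{y'}\,,\ \nabla_{x'}\otimes I\otimes\nabla_{y'})$$
of colinear maps, which we view inside $\Hom_k(\Delta',\nabla')\otimes\Hom_k(L,I)$.

A non-empty word $b\in\Lambda(ww')$ has the first letter of $w$ and the last letter of $w'$. So $\Delta_{x'}\otimes\Delta_b\otimes\Delta_{y'}=\Delta_{x'by'}$, and likewise for $\nabla$. For $b=e$ we get $\Delta'$ and $\nabla'$, which have a standard and a costandard filtration with labels of length at most $|x'y'|$. Let $Y\subset\Hom(L,I)$ be the span of the colinear maps factoring through $k=\Delta_e=\nabla_e$. By (Q1), $\dim Y=(L:\Delta_e)(I:\nabla_e)$ and
$$\dim W=\dim\Hom(L,I)+(\dim\Hom(\Delta',\nabla')-1)\dim Y.$$
The space $W$ contains $\theta\otimes\Hom(L,I)$ and $\Hom(\Delta',\nabla')\otimes Y$, whose intersection is $\theta\otimes Y$. Therefore
\begin{equation}\label{W}
W=\theta\otimes\Hom(L,I)+\Hom(\Delta',\nabla')\otimes Y.
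\end{equation}

Let $f$ be a colinear endomorphism of $U_{x'}\otimes J\otimes U_{y'}$. Write
$$f={\rm id}\otimes f_0+\sum_{i\geq1}h_i\otimes f_i\in\End_k(U')\otimes\End_k(J),$$
where $({\rm id},h_1,h_2,\ldots)$ is a basis of $\End_k(U')$. The natural embeddings $\End_k(U')\subset\Hom_k(\Delta',\nabla')$ and $\End_k(J)\subset\Hom_k(L,I)$ send ${\rm id}_{U'}$ to $\theta$ and $f$ into $W$. By (\ref{W}), all the $f_i$ are colinear, and for $i\geq1$ the image of $f_i$ consists of coinvariant vectors.

Since $J$ has an absolutely simple socle, $\End(J)=k\oplus\mathfrak m$, where $\mathfrak m$ is the nilpotent ideal of non-bijective maps. As $J$ is indecomposable and $J\not\cong k$, the coaction on $J$ is not trivial, so $f_i\in\mathfrak m$ for $i\geq1$. Thus $f\in k\,{\rm id}+\End_k(U')\otimes\mathfrak m$ is the sum of a scalar and a nilpotent map. So there is no non-trivial idempotent endomorphism.
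\end{pf}

\section{Monoidal equivalences}

In this section we prove part a) of Theorem \ref{main}. One implication is Bichon's result (\cite{Bi2}, Propositions 2.1 and 2.4): over any field, if $E$ and $F$ are invertible matrices of size at least $2$ with $\tr(E)=\tr(F)$ and $\tr(E^{-1})=\tr(F^{-1})$, then $\Comod(H(E))$ and $\Comod(H(F))$ are monoidally equivalent. Here is the converse.

\begin{prop}
Let $A$ be a Hopf algebra and let $\Psi:\Comod(H(F))\to\Comod(A)$ be a monoidal equivalence. Then $A\cong H(E)$ for some $E\in GL(n',k)$, $n'\geq2$, with $\tr(E)=\tr(F)$ and $\tr(E^{-1})=\tr(F^{-1})$.
\end{prop}

\begin{pf}
The functor $\Psi$ preserves finite length, hence finite-dimensionality. The images of the cups and caps satisfy (\ref{zig}). So in bases of $\Psi(U)$ and $\Psi(V)$ which are dual for $\Psi(\cap_\beta)$, they are given by the formulas of Section 2 for some $E\in GL(n',k)$. The last relation of (\ref{zig}) gives the equalities of traces. Since $\cap_\beta$ has a non-zero kernel, so does $\Psi(\cap_\beta)$, and $n'\geq2$.

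The colinearity of the four maps yields a Hopf algebra morphism $\pi:H(E)\to A$. It transforms the $H(E)$-comodules $T_x$, $\Delta_x$, $\nabla_x$ into the images under $\Psi$ of the $H(F)$-comodules of the same name.

Let $\Lambda$ be saturated. Then $A_\Lambda=\pi(H(E)_\Lambda)$ is the coefficient coalgebra of $\bigoplus_{x\in\Lambda}\Psi(T_x)$. Its comodules are the subquotients of finite direct sums of copies of this comodule. So $\Psi$ restricts to an equivalence between the comodules over $H(F)_\Lambda$ and over $A_\Lambda$. Hence $A_\Lambda^*$ is split quasi-hereditary, and by (Q1)
$$\dim A_\Lambda=\sum_{x\in\Lambda}\dim\Psi(\Delta_x)\dim\Psi(\nabla_x)=\dim H(E)_\Lambda\ .$$
Thus $\pi$ is injective. Every finite-dimensional $A$-comodule comes from $H(F)$, so it is defined over some $A_\Lambda$. Thus $\pi$ is surjective.
\end{pf}

The proof of Theorem \ref{main} is now complete.

\section{Some applications}

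We first classify the Hopf algebras $H(F)$, up to monoidal equivalence and up to isomorphism. For generic matrices in characteristic zero, the second assertion below is Proposition 6.1 of \cite{Bi2}, which itself extends a result of Wang in the compact case.

\begin{prop}
Let $E\in GL(n',k)$ and $F\in GL(n,k)$, with $n,n'\geq2$.

\noindent
a) The comodule categories of $H(E)$ and $H(F)$ are monoidally equivalent if and only if $\tr(E)=\tr(G)$ and $\tr(E^{-1})=\tr(G^{-1})$ for some $G\in k^*F\cup k^*F^{-1}$.

\noindent
b) The Hopf algebras $H(E)$ and $H(F)$ are isomorphic if and only if $E$ is conjugate to some $G\in k^*F\cup k^*F^{-1}$.
\end{prop}

\begin{pf}
Up to isomorphism, $H(F)$ is unchanged when $F$ is rescaled or conjugated, and there is an isomorphism $H(F)\cong H({}^tF^{-1})$ exchanging $U$ and $V$ \cite{Bi1}. A matrix is conjugate to its transpose. Together with Theorem \ref{main} a), this shows that the conditions are sufficient.

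Let $\Psi:\Comod(H(E))\to\Comod(H(F))$ be a monoidal equivalence. We have $\Psi(U)\cong U_x$ and $\Psi(V)\cong U_{\bar x}$ for some word $x$. Their classes generate the free ring $K$, and their terms of highest degree are the monomials $x$ and $\bar x$. Since $K$ is not commutative, $x\neq\bar x$. Two distinct words of the same length generate a free monoid, so the degree of every non-zero element of $K$ is a multiple of $|x|$. Hence $|x|=1$. Replacing $F$ by ${}^tF^{-1}$ if necessary, we may assume that $\Psi(U)\cong U$ and $\Psi(V)\cong V$.

By Proposition \ref{hw}, each of the four maps $\cup_c,\cap_c$ spans its space of morphisms. So by (\ref{zig}), $\Psi$ multiplies $\cup_\alpha$, $\cap_\beta$, $\cup_\beta$, $\cap_\alpha$ by scalars $\lambda$, $\lambda^{-1}$, $\mu$, $\mu^{-1}$ respectively. This gives a), with $G=\mu\lambda^{-1}F$.

Finally, $F^{-1}$ is the matrix of the unique operator $\rho$ on $V$ such that $\cap_\alpha(\xi\otimes\eta)=\cap_\beta(\rho(\eta)\otimes\xi)$. If $\Psi$ comes from a Hopf algebra isomorphism, it does not change the underlying linear maps. Then $E^{-1}$ is conjugate to $\lambda\mu^{-1}F^{-1}$, which gives b).
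\end{pf}

We end with a special case of Theorem \ref{main}, which shows how differently the two letters behave for a non-normalizable matrix. An example is given by $F^{-1}={\rm diag}(1,1,-2)$.

\begin{coro}
Assume that $k$ has characteristic zero and that $\tr(F^{-1})=0\neq\tr(F)$. Then $U\otimes V$ is indecomposable, with composition factors $k$, $U_{\alpha\beta}$, $k$, whereas $V\otimes U\cong k\oplus U_{\beta\alpha}$. The comodules $U_{(\alpha\beta)^a}$ have the fusion rules of $SL(2)$, and the comodules $U_{(\beta\alpha)^a}$ have those of $SO(3)$:
$$U_{(\alpha\beta)^a}\otimes U_{(\alpha\beta)^b}\cong\bigoplus_{j\in a*b}U_{(\alpha\beta)^j}\ ,\qquad U_{(\beta\alpha)^a}\otimes U_{(\beta\alpha)^b}\cong\bigoplus_{j=|a-b|}^{a+b}U_{(\beta\alpha)^j}\ .$$
\end{coro}

\begin{pf}
Here $\ell_\alpha=2$ and $\ell_\beta=p=\infty$. The integer $2a$ has $\alpha$-digits $(0,a)$ and the single $\beta$-digit $2a$. Now apply parts c) and d) of Theorem \ref{main}.
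\end{pf}

\end{document}
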